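\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\w{\omega}
\def\G{\Gamma}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Characterizing balanced trading mechanisms in market design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the trading mechanisms of Yu and Zhang. In every economy with fractional endowments, their Equal-BTM selects the only allocation that cannot be blocked when co-owners contribute equal stakes. This strengthens their characterization. The argument extends to priority-based allocation with ties and to house allocation with existing tenants, and so answers their two open characterization questions. We also find all mechanisms that are individually rational, sd-efficient, upper invariant, and invariant to some way of splitting objects. A no-envy axiom for co-owners singles out Equal-BTM among them, and a counterexample shows that the splitting axiom cannot be dropped.
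\end{abstract}

\bigskip

\noindent\textbf{Keywords}: market design; trading mechanism; fractional endowments; weak priorities; characterization

\noindent\textbf{JEL Classification}: C71, C78, D47, D63

\newpage

\section{Introduction}\label{section:intro}

A market designer who adopts a mechanism should know which requirements force that choice. For the two classical mechanisms, the answer is known in two forms: a property of the outcome, and a list of axioms on the mechanism. \textit{Top trading cycle} (TTC) selects the only strong core allocation of a housing market \citep{SS1974,RP1977}, and it is the only individually rational, efficient, and strategy-proof mechanism \citep{Ma1994}. The \textit{probabilistic serial} (PS) mechanism of \cite{BM2001} selects the only non-wasteful and ordinally fair allocation, and it is also characterized by sd-efficiency, no envy, and an invariance axiom \citep{BH2012,Hashimoto2014}. This paper gives answers of both forms for mechanisms that contain TTC and PS as special cases.

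These mechanisms are due to \cite{YZ2020}, who describe each round of trading by linear equations. For the \textit{fractional endowment exchange} (FEE) model they define the class of \textit{balanced trading mechanisms} (BTMs) and recommend one member, \textit{Equal-BTM}, written $\psi^E$. They characterize $\psi^E$ by sd-efficiency and \textit{endowment-expansion invariance}, an axiom that links economies with different endowments. They leave two characterization problems open. One is to find a fairness property that identifies the outcome of $\psi^E$ in a given economy. The other is to characterize their \textit{priority trading mechanism} (PTM) for weak priorities, and with it their \textit{eating-trading mechanism} (ETM) for house allocation with existing tenants.

We answer the first question with a property called \textit{equal-stake fairness}. Suppose that agents set up a smaller market, in which the owners of each object put in equal amounts of it, as far as their holdings allow. An allocation is equal-stake fair if no such market can improve on the best parts of the agents' assignments, of the same sizes as their stakes. Every economy has exactly one such allocation, and $\psi^E$ selects it (Proposition \ref{prop:fair}). The characterization of Yu and Zhang follows with a weaker axiom: an expansion of endowments need not leave the best parts of the assignments unchanged, as long as it does not make them Pareto worse (Corollary \ref{cor:expansion}).

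We next look for an axiomatization like those of TTC and PS. The most attractive statement would be that the standard properties established by Yu and Zhang already characterize $\psi^E$. This is false. A different BTM is individually rational, sd-efficient, anonymous, neutral, decomposable, and boundedly invariant, and it satisfies their envy and ordinal fairness axioms (Proposition \ref{prop:counter}).

The multiplicity disappears when objects come in small pieces. Cut every object into pieces that all agents rank next to one another. Then \emph{every} individually rational, sd-efficient, and upper invariant mechanism produces the outcome of balanced trading, up to an error proportional to the size of the pieces (Proposition \ref{prop:three}). This leads to the missing axiom, \textit{divisibility}, which asks that there be some way of splitting an object in two that does not affect the outcome. The axiom does not say that co-owners must be treated equally.

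We determine all mechanisms satisfying the four axioms. They correspond one-to-one to the rationing rules that satisfy composition up and composition down (Proposition \ref{prop:class}). Adding the no-envy axiom of Yu and Zhang leaves only $\psi^E$, and the five axioms are independent (Proposition \ref{prop:axioms}). Adding three other mild requirements instead leaves exactly three mechanisms: $\psi^E$, the Proportional-BTM of Yu and Zhang, and a mechanism in which the largest holders of an object sell first (Corollary \ref{cor:three}).

Finally, we answer the second question. For arbitrary weak priorities and capacities, PTM selects the only allocation satisfying a recursive version of equal-stake fairness (Proposition \ref{prop:PTM:fair}). It also has an axiomatization parallel to that of $\psi^E$ (Proposition \ref{prop:PTM:axioms}). For ETM, the recursion can be removed (Proposition \ref{prop:ETM}).

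After a review of related work, Section \ref{section:model} recalls the FEE model and Section \ref{section:method} develops the tools used throughout. Sections \ref{section:FEE}, \ref{section:priority}, and \ref{section:HET} treat the three models in turn. Section \ref{section:conclusion} lists what remains open. Proofs are in the appendix.

\paragraph{Related literature}
Equal-stake fairness is a no-blocking condition that extends the strong core of \cite{RP1977}. Agents take part with fractions of their endowments, as in the fuzzy coalitions of \cite{Aubin1981}. The usual cores cannot characterize $\psi^E$: \cite{YZ2025} show that in the FEE model the strong core may be empty, and that every weak core allocation may create envy between agents with equal endowments. Outcome-based characterizations of PS are given by \cite{Hashimoto2014} and \cite{Bogomolnaia2015}.

When each object has one owner, TTC has been characterized by efficiency, a participation constraint, and weak incentive axioms such as upper invariance or truncation-proofness \citep{APT2023,CF2024}. From this literature, which goes back to \cite{Ma1994}, we borrow the device of moving endowments to just below a target object, one agent at a time. \cite{Klaus2026} shows that such characterizations do not extend to markets with identical houses. Our counterexample shows that random assignments and strong fairness axioms do not restore uniqueness either. Proposition \ref{prop:three} is similar in spirit to the asymptotic equivalence theorem of \cite{LP2012}, but it keeps the set of agents fixed and assumes no symmetry.

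The composition axioms come from the theory of rationing. We use a theorem of \cite{Moulin2000} for Corollary \ref{cor:three}; see \cite{Schlegel2026} for a recent study of these axioms without homogeneity. In our setting the composition axioms are conclusions, and the definition of divisibility does not impose them.

For strict priorities, \cite{AC2010} characterize TTC with a recursive guarantee for top-priority agents, and \cite{DP2024} use a weak form of consistency. \cite{Heo2014} characterizes a generalization of PS with a lower bound, an invariance axiom, and consistency axioms. Our axioms for PTM follow these precedents. The view of trading as a monotone path that obeys balance equations appears in the continuum model of \cite{LL2021}. To our knowledge, PTM and ETM have not been characterized before.

\section{The fractional endowment exchange model}\label{section:model}

We follow the notation of \cite{YZ2020}. An \textbf{economy} $\G=(I,O,\succ_I,\w)$ consists of a finite set of agents $I$, a finite set of objects $O$, a strict preference $\succ_i$ over $O$ for each agent, and an endowment matrix $\w\in[0,1]^{I\times O}$ whose rows sum to at most one. We write $\w_i$ for a row and $\w_o$ for a column. For a vector or matrix $v$, $|v|$ is the sum of the absolute values of its entries. The supply of $o$ is $q_o=|\w_o|$. The symbols $\wedge$ and $\vee$ denote coordinatewise minimum and maximum.

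Agents and objects are drawn from countably infinite sets, so that an object can always be split.\footnote{Yu and Zhang use finite grand sets. The difference matters only for the results that split objects, namely Propositions \ref{prop:three}, \ref{prop:class}, \ref{prop:axioms}, \ref{prop:PTM:axioms} and Corollary \ref{cor:three}.} An economy is \textbf{simple} if each agent owns a positive amount of at most one object.

\paragraph{Allocation}
A \textbf{partial allocation} is a matrix $z\in\mathbb R_+^{I\times O}$ whose column sums are at most $q$. We write $x(z)$ for its vector of row sums and $y(z)$ for its vector of column sums. It is an \textbf{allocation} if $x_i(z)=|\w_i|$ for all $i$ and $y(z)=q$.

For assignments $p_i,p_i'\in\mathbb R^O_+$, we write $p_i\succsim^{sd}_i p'_i$ if $\sum_{o'\succsim_i o}p_{i,o'}\ge\sum_{o'\succsim_i o}p'_{i,o'}$ for all $o$. A matrix $p$ \textbf{weakly dominates} $p'$ if $p_i\succsim_i^{sd}p'_i$ for all $i$, and \textbf{strictly dominates} it if also $p\ne p'$. An allocation is \textbf{sd-efficient} if no allocation strictly dominates it, and \textbf{individually rational} (IR) if it weakly dominates $\w$.

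For $t\ge0$, let $p_i[t]$ consist of the best $t$ units of $p_i$ according to $\succ_i$, with $p_i[t]=p_i$ when $t\ge|p_i|$. For $x\in\mathbb R^I_+$, let $p[x]$ be the matrix with rows $p_i[x_i]$. We call $z$ an \textbf{upper part} of $p$ if $z=p[x(z)]$.

An allocation $p$ satisfies \textbf{equal treatment of equals} (ETE) if agents with the same endowment and preference receive the same assignment. In a simple economy, it satisfies \textbf{generalized equal-endowment no envy} (generalized EENE) if, whenever $0<\w_{i,o}\le\w_{j,o}$, we have $p_j\succsim_j^{sd}p_i$, and $p_i\succsim^{sd}_ip'_j$ for all $0\le p'_j\le p_j$ with $|p'_j|=|p_i|$.

\paragraph{Mechanism}
A \textbf{mechanism} $\psi$ chooses an allocation $\psi(\G)$ in each economy. Two preferences \textit{agree down to $o$} if they rank the same objects above $o$, in the same order. Suppose that agent $i$ switches between two such preferences. \textbf{Upper invariance} requires that her own amount of $o$ not change. \textbf{Bounded invariance}, which is stronger, requires that nobody's amount of $o$ change.

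A \textbf{BTM} works in steps. At each step, every remaining agent $i$ demands her favorite $a_i$ among the objects in positive supply. For each such object $o$, the designer picks shares $\lambda_{i,o}\ge0$ for its remaining owners that sum to one. The step carries out the largest solution of
\[
y_o=\sum_{i:\,a_i=o}x_i,\qquad x_i=\sum_o\lambda_{i,o}\,y_o
\]
in which $\lambda_{i,o}y_o$ never exceeds $i$'s remaining holding of $o$. Agent $i$ receives $x_i$ units of $a_i$ and gives up $\lambda_{i,o}y_o$ units of each $o$. \textbf{Equal-BTM} $\psi^E$ gives the remaining owners equal shares. \textbf{Proportional-BTM} $\psi^P$ makes the shares proportional to their holdings.

\paragraph{Example}
Yu and Zhang use the following economy to show that their fairness axioms do not determine the outcome.

\begin{example}\label{example:four}
Agent $1$ owns one unit of $a$, agents $2$ and $3$ own one unit of $b$ each, and agent $4$ owns one unit of $c$. Preferences are
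\[
\succ_1:c,a,b;\qquad \succ_2:a,b,c;\qquad \succ_3:c,b,a;\qquad \succ_4:b,c,a.
\]
For $t\in[0,1]$, let $p^t$ give the four agents $tc+(1-t)a$, $\;ta+(1-t)b$, $\;(1-t)c+tb$, and $b$. Every $p^t$ is IR and sd-efficient and satisfies generalized EENE. The mechanism $\psi^E$ selects $t=1/2$.
\end{example}

\section{Formal description of our approach}\label{section:method}

All three models use one notion of blocking. They differ in which partial allocations are allowed to block.

\begin{definition}
A partial allocation $z$ \textbf{blocks} a partial allocation $p$ if $z$ strictly dominates $p[x(z)]$.
\end{definition}

Thus an agent who is offered $x_i$ units compares them with the best $x_i$ units that she already has.

\paragraph{Greedy sequences}
A sequence of partial allocations $0=P^0\le P^1\le\dots\le P^D$ is \textbf{greedy} if, at each step $d$, every agent's increment $P^d_i-P^{d-1}_i$ consists only of her favorite among the objects that $P^{d-1}$ does not exhaust. We always write $X^d=x(P^d)$ and $Y^d=y(P^d)$. The following lemma involves only preferences and supplies, so it applies in every model.

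\begin{lemma}\label{lemma:greedy}
Let $P^0,\dots,P^D$ be a greedy sequence.

(1) If a partial allocation $p$ is blocked by none of $P^1,\dots,P^D$, then $p[X^D]=P^D$.

(2) Let $z$ be a partial allocation, with row sums $x$ and column sums $y$, that weakly dominates $P^D[x]$. Suppose that
\begin{equation}\label{eq:overlap}
|X^d\wedge x|\ge|Y^d\wedge y|\quad\text{for all }d.
\end{equation}
Then, for all $d$, $P^d[x]\le z$ and $y(P^d[x])=Y^d\wedge y$. If in addition $x\le X^D$ or $y\le Y^D$, then $z=P^D[x]$.
\end{lemma}

Part (1) will give the uniqueness of an unblocked allocation, and part (2) its existence.\footnote{Since $|x|=|y|$ and $|X^d|=|Y^d|$, inequality \eqref{eq:overlap} says that $|X^d-x|\le|Y^d-y|$. That monotone, sum-preserving maps are nonexpansive in this sense is an observation of \cite{CT1980}.}

\paragraph{Schedules and runs}
A \textbf{schedule} $\gamma$ specifies, for each object $o$, a nondecreasing path $\gamma_o:[0,q_o]\to\mathbb R^I_+$ with $|\gamma_o(t)|=t$ and $\gamma_o(q_o)=\w_o$. The vector $\gamma_o(t)$ records who supplies the first $t$ units of $o$. When the amounts $y\le q$ are traded, the agents' \textbf{stakes} are
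\[
s(y)=\sum_{o\in O}\gamma_o(y_o).
\]
The map $s$ is continuous and nondecreasing, and $|s(y)|=|y|$. A partial allocation $z$ is \textbf{$\gamma$-balanced} if $x(z)=s(y(z))$. A \textbf{$\gamma$-run} is a greedy sequence of $\gamma$-balanced partial allocations with $Y^D=q$.

\begin{lemma}\label{lemma:run}
Fix an economy and a schedule $\gamma$.

(1) Every greedy sequence of $\gamma$-balanced partial allocations extends to a $\gamma$-run in at most $|O|$ further steps.

(2) All $\gamma$-runs end at the same allocation $p^\gamma$. It is the only allocation that no $\gamma$-balanced partial allocation blocks.

(3) $p^\gamma$ is IR and sd-efficient. For fixed $\w$ and $\gamma$, it is a boundedly invariant function of the preferences.
\end{lemma}

\section{Characterizations for fractional endowment exchange}\label{section:FEE}

Section \ref{section:fair} characterizes the outcome of $\psi^E$ in a single economy. Sections \ref{section:counter} to \ref{section:divisible} study axioms on mechanisms.

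\subsection{Equal-stake fairness}\label{section:fair}

Choose a cap $\kappa_o\ge0$ for each object, and let each agent $i$ put $\min\{\w_{i,o},\kappa_o\}$ units of $o$ into a smaller market. Under this rule, no owner of an object can be left out while another owner trades it.

\begin{definition}
A partial allocation has \textbf{equal stakes} if, for some caps $\kappa$, it is an allocation of the economy with endowments $(\min\{\w_{i,o},\kappa_o\})_{i,o}$. An allocation is \textbf{equal-stake fair} if no partial allocation with equal stakes blocks it.
\end{definition}

\begin{proposition}\label{prop:fair}
In every FEE economy $\G$, an allocation is equal-stake fair if and only if it is $\psi^E(\G)$.
\end{proposition}

The economy need not be simple, and neither IR nor sd-efficiency has to be assumed. In Example \ref{example:four}, take $\kappa_a=\kappa_b=1/2$ and $\kappa_c=1$. The smaller market can give the four agents $\frac12c$, $\frac12a$, $\frac12c$, and $b$. This blocks $p^t$ for every $t\ne1/2$.

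In a housing market, caps in $\{0,1\}$ give the coalitions of the strong core. When all agents own equal divisions of all objects, the proposition says that PS selects the only allocation whose best $t$ units per agent cannot be improved upon, for any common $t$.

We now compare with the characterization of \citet[Proposition 6]{YZ2020}. Call $\G'$ an \textit{expansion} of $\G$ if the two differ only in endowments, $\w'\ge\w$, and $\w'_{i,o}>\w_{i,o}$ only when $\w_{i,o}=\max_j\w_{j,o}$. Call the expansion \textit{inferior} for $\psi$ if every agent weakly prefers each object she receives in $\psi(\G)$ to each object whose supply grows. Their \textit{endowment-expansion invariance} requires $\psi(\G)$ to be an upper part of $\psi(\G')$ for every inferior expansion. An upper part never blocks, so the hypothesis below is weaker.

\begin{corollary}\label{cor:expansion}
Let $\psi$ be sd-efficient, and suppose that $\psi(\G)$ does not block $\psi(\G')$ for any inferior expansion. Then $\psi=\psi^E$. Conversely, $\psi^E$ is endowment-expansion invariant, and $\psi^E(\G)$ does not block $\psi^E(\G')$ for any expansion, inferior or not.
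\end{corollary}

\subsection{Insufficiency of the standard axioms}\label{section:counter}

Besides IR, sd-efficiency, and bounded invariance, \citet[Propositions 4 and 5, Lemmas 2 and 4]{YZ2020} prove that $\psi^E$ has the following properties.
\begin{itemize}
\item \textit{Anonymity} and \textit{neutrality}: the names of agents and objects do not matter.
\item \textit{Decomposability}: replacing an agent by sub-agents with her preference, one for each object she owns, changes neither her total assignment nor anybody else's.
\item \textit{Bounded envy}: $\sum_{o'\succsim_io}(p_{j,o'}-p_{i,o'})\le\sum_{o'\in O}(\w_{j,o'}-\w_{i,o'})^+$ for all $i,j,o$.
\item \textit{Ordinal fairness} in simple economies: write $S_i(o)=\sum_{o'\succsim_io}p_{i,o'}$. If $i$ and $j$ own the same object and $p_{i,o}>0$, then $S_j(o)\ge\min\{S_i(o),|p_j|\}$. This implies generalized EENE.
\end{itemize}
In the two classical models, a few of these properties suffice to characterize TTC and PS. In the FEE model, all of them together do not suffice.

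\begin{example}\label{example:five}
There are three objects. Agents $1$ and $2$ own one unit of $a$ each, agents $3$ and $4$ own one unit of $b$ each, and agent $5$ owns one unit of $c$. The favorite objects of agents $1,\dots,5$ are $c,b,a,c,b$. The first step of $\psi^E$ gives $\frac13c$ to agent $1$ and $\frac23c$ to agent $4$. Consider instead the following allocations.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccccc}
Preferences & $1$ & $2$ & $3$ & $4$ & $5$\\\hline
$b\succ_4a$ & $\frac12c+\frac12a$ & $\frac12b+\frac12a$ & $a$ & $\frac12c+\frac12b$ & $b$\\
$a\succ_4b$, $a\succ_1b$ & $\frac12c+\frac12a$ & $b$ & $a$ & $\frac12c+\frac12a$ & $b$\\
$a\succ_4b$, $b\succ_1a$ & $\frac12c+\frac14b+\frac14a$ & $\frac34b+\frac14a$ & $a$ & $\frac12c+\frac12a$ & $b$
\end{tabular}
\end{center}
Here agent $1$ sells $a$ ahead of agent $2$, at the expense of agent $4$. Agent $2$ catches up before her favorite object runs out, so no co-owner has a complaint.
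\end{example}

\begin{proposition}\label{prop:counter}
There is a BTM other than $\psi^E$ that is IR, sd-efficient, boundedly invariant, anonymous, neutral, and decomposable, and that satisfies bounded envy and, in simple economies, ordinal fairness.
\end{proposition}

The mechanism agrees with $\psi^E$ whenever more than five agents own something. Requirements on its behavior in large markets therefore cannot exclude it either.

\subsection{Economies with finely divided objects}\label{section:fine}

Fix an economy $\G$ and a schedule $\gamma$. For each object $o$, choose \textit{cut points} $0=t_{o,0}\le\dots\le t_{o,K_o}=q_o$ with $K_o\ge1$. Replace $o$ by \textit{pieces} $o^1,\dots,o^{K_o}$, where $o^k$ has the endowment column $\gamma_o(t_{o,k})-\gamma_o(t_{o,k-1})$. Let every agent rank these pieces consecutively, in this order, in the place of $o$. We call the new economy a \textbf{refinement of $\G$ along $\gamma$}. \textbf{Merging} an allocation of the refinement means adding up the columns of the pieces of each object.

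\begin{proposition}\label{prop:three}
Let $\psi$ be IR, sd-efficient, and upper invariant. Let $\G$ have $n$ agents and $m$ objects, let $\G'$ be a refinement of $\G$ along $\gamma$, and let $\bar p$ be obtained by merging $\psi(\G')$.

(1) If every piece has supply at most $\varepsilon$, then $|\bar p-p^\gamma|\le m(5mn)^{m(n+1)}\varepsilon$.

(2) If there is a $\gamma$-run in which every $Y^d_o$ is a cut point of $o$, then $\bar p=p^\gamma$.
\end{proposition}

The constant does not depend on the mechanism or on the number of pieces. The proof keeps the endowments of $\G'$ fixed and varies only preferences. So the three axioms alone force balanced trading in the limit. What they leave free is the order in which co-owners sell.

\subsection{Characterization of divisible mechanisms}\label{section:divisible}

A \textit{holding vector} $w$ assigns a number in $[0,1]$ to each potential agent, with finitely many nonzero entries. We regard each column $\w_o$ as a holding vector. A \textbf{division rule} $\rho$ assigns to each $w$ and each $t\in[0,|w|]$ a vector $\rho(w,t)$ with $0\le\rho(w,t)\le w$ and $|\rho(w,t)|=t$. Nothing else is required of it.

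For $0<t<q_o$, the \textbf{$\rho$-split} of $o$ at $t$ replaces $o$ by two new objects $o'$ and $o''$, with endowment columns $\rho(\w_o,t)$ and $\w_o-\rho(\w_o,t)$. Every agent ranks $o'$ immediately above $o''$, in the place of $o$.

\begin{definition}
A mechanism $\psi$ is \textbf{divisible} if there is a division rule $\rho$ such that, whenever $\G'$ arises from $\G$ by a $\rho$-split, merging $\psi(\G')$ gives $\psi(\G)$.
\end{definition}

For instance, a time bank may decide to list the early and late hours of a shift separately. Divisibility asks that the existing holdings can be relabeled, without knowing anyone's preferences or other holdings, so that nobody's total time in any shift changes.

A division rule satisfies \textbf{composition} if, for all $w$ and all $0\le t\le t'\le|w|$,
\begin{align}
\rho(w,t)&=\rho\big(\rho(w,t'),t\big),\label{eq:down}\\
\rho(w,t')&=\rho(w,t)+\rho\big(w-\rho(w,t),\,t'-t\big).\label{eq:up}
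\end{align}
These are known as composition down and composition up. They make $\rho(w,\cdot)$ nondecreasing, so $\gamma_o=\rho(\w_o,\cdot)$ is a schedule in every economy. Let $\psi^\rho$ be the mechanism that selects $p^\gamma$ for this schedule.

\begin{proposition}\label{prop:class}
A mechanism is IR, sd-efficient, upper invariant, and divisible if and only if it is $\psi^\rho$ for a division rule $\rho$ satisfying composition. The rule $\rho$ is unique, and $\psi^\rho$ is boundedly invariant.
\end{proposition}

Three familiar rules satisfy composition \citep{Moulin2000}:
\[
\rho^E_i(w,t)=\min\{w_i,\kappa\},\qquad \rho^P_i(w,t)=\kappa w_i,\qquad \rho^L_i(w,t)=\max\{w_i-\kappa,0\},
\]
where in each case $\kappa$ is chosen to make the total $t$. The first two give $\psi^E$ and $\psi^P$. The third gives a mechanism $\psi^L$ in which only the largest remaining holders of an object sell it. The rule that lets owners sell one after another, in a fixed order, also satisfies composition. So the four axioms do not imply even ETE.

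\begin{proposition}\label{prop:axioms}
A mechanism is IR, sd-efficient, upper invariant, and divisible, and satisfies generalized EENE in simple economies, if and only if it is $\psi^E$. None of the five axioms can be dropped.
\end{proposition}

We can also ask what remains when only ETE is imposed as a fairness axiom. A mechanism is \textbf{homogeneous} if multiplying all endowments by $\theta\in(0,1)$ multiplies the allocation by $\theta$. It is \textbf{independent of non-traders} if, whenever an agent owns nothing but her top-ranked object, deleting her and her endowment leaves the other assignments unchanged.

\begin{corollary}\label{cor:three}
Among the mechanisms of Proposition \ref{prop:class}, exactly three satisfy ETE, homogeneity, and independence of non-traders. They are $\psi^E$, $\psi^P$, and $\psi^L$.
\end{corollary}

\section{Priority-based allocation model}\label{section:priority}

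A \textbf{priority economy} $\G=(I,O,\succ_I,\succsim_O,q,\delta)$ has no endowments. Each object has a supply $q_o\ge0$ and a weak priority order $\succsim_o$ over $I$, and each agent has a demand $\delta_i\in[0,1]$. The model of Yu and Zhang is the case of integer supplies and unit demands. An \textbf{allocation} is now any partial allocation $z$ with $x(z)\le\delta$. The \textbf{residual economy} $\G-z$ has supplies $q-y(z)$ and demands $\delta-x(z)$.

Let $I_o$, the \textit{top class} of $o$, be the set of agents with the highest priority for $o$ among those with positive demand. Let $\Lambda$ be the matrix with $\lambda_{i,o}=1/|I_o|$ for $i\in I_o$ and $\lambda_{i,o}=0$ otherwise. An allocation $z$ has \textbf{equal stakes} if
\[
x(z)=\Lambda\,y(z).
\]
Any amount of any object may be used, provided that its top class is compensated in equal shares.

A \textbf{run} is a greedy sequence of allocations in which each increment $P^d-P^{d-1}$ has equal stakes in $\G-P^{d-1}$, and which ends with $X^D=\delta$ or $Y^D=q$. \textbf{PTM} follows the run that takes the largest possible increment at each step.\footnote{The largest increment exists by \citet[Lemma 1]{YZ2020}. It is nonzero because a stochastic matrix has a nonzero nonnegative fixed vector. So it uses up a demand or a supply, and the procedure ends in finitely many steps.}

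Priorities pass to other agents when those at the top are satisfied. We therefore apply the no-blocking condition again after any part of the allocation with equal stakes has been carried out.

\begin{definition}
Given an allocation $p$, call the zero matrix \textit{settled}. If $Z$ is settled, and $z$ is an upper part of $p-Z$ that has equal stakes in $\G-Z$, call $Z+z$ settled too. The allocation $p$ is \textbf{recursively equal-stake fair} if, for every settled $Z$, no allocation with equal stakes in $\G-Z$ blocks $p-Z$.
\end{definition}

\begin{proposition}\label{prop:PTM:fair}
In every priority economy, an allocation is recursively equal-stake fair if and only if it is the outcome of PTM. Moreover, every run ends at this allocation.
\end{proposition}

This result concerns one economy at a time, so it applies to the model of Yu and Zhang as it stands. For an axiomatization, we let supplies and demands vary and use three further axioms.
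\begin{itemize}
\item \textbf{Top-priority lower bound}: for all $i$ and $o$,
\[
\sum_{o'\succsim_io}\psi_{i,o'}(\G)\ge\min\Big\{\delta_i,\sum_{o'\succsim_io}\lambda_{i,o'}\,q_{o'}\Big\}.
\]
\item \textbf{Split invariance}: replace an object $o$ by $o'$ and $o''$, both with priority order $\succsim_o$, whose positive supplies sum to $q_o$. Let everyone rank $o'$ immediately above $o''$, in the place of $o$. Then merging the new outcome gives the old one.
\item \textbf{First-choice consistency}: let $z$ be the part of $\psi(\G)$ that allocates a set of objects $A$. Suppose that $z$ gives every agent $i$ exactly $\sum_{o\in A}\lambda_{i,o}q_o$ units, all of her favorite object in positive supply. Then $\psi(\G-z)=\psi(\G)-z$.
\end{itemize}
The lower bound takes the place of IR, and it is the equal-division lower bound when all agents are tied. First-choice consistency restricts the usual consistency axiom to the removal of objects that pay their top classes exactly, and in first choices.

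\begin{proposition}\label{prop:PTM:axioms}
A mechanism for priority economies satisfies sd-efficiency, upper invariance, the top-priority lower bound, split invariance, and first-choice consistency if and only if it is PTM.
\end{proposition}

\section{House allocation with existing tenants}\label{section:HET}

In this model all supplies and demands equal one. Each existing tenant $i$ owns a different house $\w(i)$. The other agents are newcomers, and the other houses are public. A tenant has the top priority for her own house, and all other priorities are tied. ETM coincides with PTM on these economies \citep[Proposition 9]{YZ2020}.

Proposition \ref{prop:PTM:fair} therefore characterizes ETM. But a departing agent's rights now pass to everybody equally, and this allows a condition without recursion. Say that an allocation with row sums $x$ and column sums $y$ pays an \textbf{equal dividend} if, for some $\tau\ge0$,
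\[
x_i=\min\{1,\ \tau+y_{\w(i)}\}\quad\text{for all }i\in I,
\]
where $y_{\w(i)}=0$ for a newcomer. Up to her demand, each agent receives a common amount plus the amount of her own house that is used.

\begin{proposition}\label{prop:ETM}
In every economy with existing tenants, the outcome of ETM is the only allocation that is not blocked by an allocation paying an equal dividend.
\end{proposition}

The proof of Proposition \ref{prop:PTM:axioms} only changes preferences, splits objects, and passes to residual economies. So that proposition also holds on the domain where each priority order is either a complete tie or one agent followed by a tie. This axiomatizes ETM, extended to variable supplies and demands and to tenants with several objects.

\section{Concluding remarks}\label{section:conclusion}

Our two kinds of results have different scopes. The outcome-based characterizations hold economy by economy in the original models. The axiomatizations need a domain in which objects can be split, and Proposition \ref{prop:counter} shows that some axiom beyond the standard ones is unavoidable.

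Three questions remain. First, we have not tried to optimize the constant in Proposition \ref{prop:three}, and we do not know whether it can be made independent of the number of agents. Second, we have not proved that the axioms in Proposition \ref{prop:PTM:axioms} are independent, nor that recursion is necessary for general priorities. Third, all our results assume strict preferences. With indifferences, the strong core of a housing market can already be empty, so a different blocking notion would be needed.

\newpage
\appendix

\section{Proofs}\label{appendix}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lemma:greedy}}]
(1) We show by induction that $p[X^d]=P^d$. Suppose that this holds for $d-1$. Then $p\ge P^{d-1}$, so $p-P^{d-1}$ vanishes on the objects exhausted by $P^{d-1}$. Hence $p_i[X^d_i]-P_i^{d-1}$ is nonnegative, has size at most $X_i^d-X_i^{d-1}$, and contains only objects that are not exhausted. The increment $P_i^d-P_i^{d-1}$ consists of $X_i^d-X_i^{d-1}$ units of the best such object. So $P^d$ weakly dominates $p[X^d]$. Since $P^d$ does not block $p$, the two are equal.

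(2) An agent's favorite remaining object can only get worse over time, so $P^d=P^D[X^d]$. Let $U^d=P^d[x]=P^D[X^d\wedge x]$. It has row sums $X^d\wedge x$, and
\begin{equation}\label{eq:increments}
0\le U^d-U^{d-1}\le P^d-P^{d-1}.
\end{equation}
We show by induction that $U^d\le z$ and $y(U^d)=Y^d\wedge y$. This is clear for $d=0$. Suppose that it holds for $d-1$.

If $o$ is exhausted by $P^{d-1}$, then $Y^{d-1}_o\wedge y_o=y_o$. So column $o$ of $U^{d-1}$ has the same sum as column $o$ of $z$, and the two columns are equal. Now take an agent $i$ who receives an object $a$ at step $d$. All objects that she prefers to $a$ are exhausted, so $z_i$, $U_i^{d-1}$, and $U_i^d$ agree on them. Since $z_i\succsim_i^{sd}U_i^D$ and $U^D_i\ge U_i^d$, comparing cumulative amounts at $a$ gives $z_{i,a}\ge U^d_{i,a}$. No other entry of her row changes at step $d$. Hence $U^d\le z$.

Also $U^d\le P^d$, so $y(U^d)\le Y^d\wedge y$. By \eqref{eq:overlap}, $|U^d|=|X^d\wedge x|\ge|Y^d\wedge y|$, which forces equality. This completes the induction.

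If $x\le X^D$ or $y\le Y^D$, then $|U^D|=|z|$. Together with $U^D\le z$, this gives $z=U^D$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lemma:run}}]
(1) Let the sequence end with column sums $Y\ne q$. Let $R$ be the set of remaining objects and $a_i$ the favorite of $i$ in $R$. Let $H$ be the box of vectors $h$ with $0\le h\le q-Y$. For $h\in H$, define
\[
F_o(h)=\sum_{i:\,a_i=o}\big(s_i(Y+h)-s_i(Y)\big).
\]
The map $F$ is continuous and nondecreasing, $F(h)$ vanishes outside $R$, and $|F(h)|=|h|$. Its fixed points in $H$ form a compact set containing $0$. Choose one, $h$, with the largest sum.

Suppose that $h_o<q_o-Y_o$ for all $o\in R$. For small $\eta>0$, the simplex of vectors $h'\ge h$ that vanish outside $R$ and have $|h'|=|h|+\eta$ lies in $H$. The map $F$ sends this simplex into itself, so Brouwer's theorem gives a fixed point with a larger sum. This is a contradiction. Hence $h$ exhausts some object of $R$.

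Give each $i$ another $s_i(Y+h)-s_i(Y)$ units of $a_i$. Since $F(h)=h$, the result has column sums $Y+h$ and is $\gamma$-balanced. Each such step exhausts an object, so at most $|O|$ steps are needed.

(2) Take any $\gamma$-run. Its end $P^D$ is an allocation, since $s_i(q)=|\w_i|$. If $z$ is $\gamma$-balanced with row sums $x$ and column sums $y$, monotonicity gives $X^d\wedge x\ge s(Y^d\wedge y)$, which implies \eqref{eq:overlap}. Also $y\le q=Y^D$. By Lemma \ref{lemma:greedy}(2), $z$ does not block $P^D$. Conversely, by Lemma \ref{lemma:greedy}(1), any unblocked allocation $p$ satisfies $p=p[X^D]=P^D$. So there is exactly one unblocked allocation, and every run ends there.

(3) Every allocation is $\gamma$-balanced, so (2) gives sd-efficiency. For IR, let $B$ be an upper contour set of $\succ_i$, and let $d$ be the first index at which all of $B$ is exhausted. Through step $d$, agent $i$ receives only objects in $B$, and $X_i^d=s_i(Y^d)\ge\sum_{o\in B}\w_{i,o}$.

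For bounded invariance, let $i$ switch to a preference that agrees with $\succ_i$ down to $o$. Let $d$ be the first index at which $o$ is exhausted. The sequence $P^0,\dots,P^d$ is still greedy after the switch, and by (1) it extends to a run. So column $o$ of the outcome is unchanged.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:fair}}]
Let $\gamma_o=\rho^E(\w_o,\cdot)$. A partial allocation has equal stakes exactly when it is $\gamma$-balanced. In $\psi^E$, the remaining owners of an object always supply equal amounts. So after any step, the total amount of $o$ supplied by $i$ is $\min\{\w_{i,o},\kappa_o\}$ for some $\kappa_o$ that does not depend on $i$. Each agent has received as much as she has supplied. The procedure of $\psi^E$ is therefore a $\gamma$-run, and Lemma \ref{lemma:run}(2) applies.
\end{proof}

In the same way, the procedure of $\psi^P$ is a run for the schedule $\rho^P(\w_o,\cdot)$, because the remaining holdings of an object stay proportional to the initial ones.

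\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor:expansion}}]
Fix $\G$ and a run $P^0,\dots,P^D$ for the schedule $\rho^E(\w_o,\cdot)$. Let $\G^d$ have the endowment columns $\rho^E(\w_o,Y_o^d)$. Then $P^d$ is an allocation of $\G^d$, and $P^0,\dots,P^d$ is greedy in $\G^d$. We show by induction that $\psi(\G^d)=P^d$, which is trivial for $d=0$.

For $l<d$, the economy $\G^d$ is an expansion of $\G^l$. An object whose supply grows is not exhausted by $P^l$ in $\G$, so every agent weakly prefers what she receives in $P^l=\psi(\G^l)$ to it. The expansion is thus inferior, and $P^l$ does not block $\psi(\G^d)$. By sd-efficiency, neither does $P^d$. Lemma \ref{lemma:greedy}(1) gives $\psi(\G^d)=P^d$. Taking $d=D$ gives $\psi(\G)=\psi^E(\G)$.

Conversely, let $\G'$ be any expansion of $\G$. Then $\w_{i,o}=\min\{\w'_{i,o},\kappa_o\}$ with $\kappa_o=\max_j\w_{j,o}$. So each $P^d$ has equal stakes in $\G'$, and by Proposition \ref{prop:fair} none of them blocks $\psi^E(\G')$. If the expansion is inferior, the sequence $P^0,\dots,P^D$ is also greedy in $\G'$. Lemma \ref{lemma:greedy}(1) then shows that $P^D=\psi^E(\G)$ is an upper part of $\psi^E(\G')$.
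\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:counter}}]
Call an economy \textit{special} if, after deleting agents with zero endowment, it is as in Example \ref{example:five} up to names. The roles are unambiguous: $c$ is the object with one owner, $b$ is her favorite, and co-owners have different favorites. Let $\psi$ follow the table in special economies and equal $\psi^E$ elsewhere. Then $\psi\ne\psi^E$, and $\psi$ is anonymous and neutral.

(\textit{BTM}) Let agents $3$ and $4$ always supply $b$ in equal shares. At step one, let agent $1$ alone supply $a$. The largest solution gives $\frac12c$ to each of $1$ and $4$, $\frac12a$ to $3$, and $b$ to $5$.

At step two, in the first two rows of the table, let agent $2$ alone supply $a$. In the first row, $2$ and $4$ then get $\frac12b$ each and $3$ gets $\frac12a$. In the second row, $2$ gets $b$, and $3$ and $4$ get $\frac12a$ each. In the third row, let $1$ and $2$ supply $a$ in shares $\frac14$ and $\frac34$. They get $\frac14b$ and $\frac34b$, and $3$ and $4$ get $\frac12a$ each. In all cases only $a$ is left, and its owners keep it. So $\psi$ is a BTM. Every BTM is IR and sd-efficient \citep[Proposition 1]{YZ2020}.

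(\textit{Bounded invariance}) Two preferences that agree down to some object have the same favorite. Switching between them therefore does not affect whether an economy is special. With three objects, two different preferences can agree only down to the favorite. In the table, only a switch by $1$ or $4$ changes the outcome. Their favorite is $c$, and $c$ is allocated in the same way in all rows.

(\textit{Decomposability}) No agent owns more than one unit. So if an economy or its decomposition is special, the decomposition merely renames an agent or deletes one who owns nothing. Then both are special, and the outcomes agree. Otherwise $\psi$ equals $\psi^E$ in both.

(\textit{Fairness}) In each row, $S_3\equiv1$, agent $3$ receives only $a$, and $S_4(a)=1$. This gives ordinal fairness for $3$ and $4$. For agents $1$ and $2$, in each row $S_1(a)=S_2(a)=1$ and $S_1(c)=\frac12\le S_2(c)$, and only agent $1$ receives $c$. Also $S_2(b)\le S_1(b)$ in each row, with equality in the one row where agent $1$ receives $b$. This gives ordinal fairness for $1$ and $2$.

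It follows that co-owners do not envy each other. If $j$ owns an object that $i$ does not own, the bound in bounded envy equals one and holds trivially. If $j$ owns nothing, she receives nothing. So bounded envy holds.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:three}}]
Fix a $\gamma$-run that stops as soon as $Y^D=q$. For (1), take $D\le m$, by Lemma \ref{lemma:run}(1). For (2), take the given run and put $\varepsilon=0$. Let $\tilde Y_o^d$ be the largest cut point of $o$ that is at most $Y_o^d$. In both cases, $0\le Y_o^d-\tilde Y_o^d\le\varepsilon$.

\textbf{Notation}: Let $\Delta^d=P^d-P^{d-1}$, and let $a_i^d$ be $i$'s favorite remaining object at step $d$. Let $B^d$ be the set of pieces $o^k$ with $t_{o,k}\le Y_o^d$, and let $A^d=B^d\setminus B^{d-1}$. Agent $i$ owns $s_i(\tilde Y^d)$ units of $B^d$, and the pieces in $B^0$ have zero supply.

Let $T_i^d$ be the set of pieces in $B^d$ of objects that $i$ weakly prefers to $a_i^d$. All pieces of the strictly better objects lie in $B^{d-1}$. So $T_i^d$ is an initial segment of $i$'s preference in $\G'$, and $T^d_i\cap A^d$ consists of the pieces of $a_i^d$ in $A^d$. The sets $T_i^d$ grow with $d$.

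Let $\mathcal R^d$ be the set of preference profiles over pieces in which each $i$ ranks $T_i^d$ first, in the original order. These sets shrink with $d$, and all of them contain the profile of $\G'$. For a profile $R$, let $g^d(R)$ be the $I\times O$ matrix whose entry $(i,o)$ is the amount that $\psi$ gives $i$, at $R$, of the pieces of $o$ in $A^d$. Put
\[
e_d=\max_{R\in\mathcal R^d}|g^d(R)-\Delta^d|,\qquad \eta_d=m\varepsilon+e_1+\dots+e_{d-1}.
\]

Fix $d$. For each $i$, fix a \textit{safe} preference: first $T_i^d$ in the original order, then the rest of $B^d$, then all other pieces. Let $G_k$ be the maximum of $|g^d(R)-\Delta^d|$ over the profiles in $\mathcal R^d$ at which at most $k$ agents are not safe, and let $G_{-1}=0$. Fix such a profile $R$, for some $k\ge0$. Write $g=g^d(R)$, $\Delta=\Delta^d$, $a_i=a_i^d$, and $\theta=\eta_d+nG_{k-1}$.

\textbf{Step 1: the row and column sums of $g$ are close to those of $\Delta$.} By IR, a safe agent $i$ receives at least $s_i(\tilde Y^d)$ units of $B^d$. Since $\sum_{l\le d}|\Delta^l_i|=s_i(Y^d)$, we get
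\[
|\Delta_i|-|g_i|\le s_i(Y^d)-s_i(\tilde Y^d)+\sum_{l<d}|g_i^l(R)-\Delta_i^l|.
\]
The right-hand sides are nonnegative. Their sum over all agents is at most $\eta_d$, because $R\in\mathcal R^l$ for $l<d$.

If $i$ is not safe, upper invariance shows that switching her to the safe preference leaves $g_{i,a_i}$ unchanged. The new profile is in $\mathcal R^d$ and has at most $k-1$ agents who are not safe. So $|\Delta_i|-|g_i|\le\Delta_{i,a_i}-g_{i,a_i}\le G_{k-1}$. Altogether, $\sum_i(|\Delta_i|-|g_i|)^+\le\theta$.

The column sums of $g$ are $\tilde Y^d-\tilde Y^{d-1}$, so $|y(g)-y(\Delta)|\le m\varepsilon\le\theta$. In particular $|g|-|\Delta|\le\theta$. Therefore
\[
|x(g)-x(\Delta)|=2\sum_i(|\Delta_i|-|g_i|)^++|g|-|\Delta|\le3\theta.
\]

\textbf{Step 2: little is assigned to the wrong agents.} Define a flow on $O$ by sending $g_{i,o}$ units from $o$ to $a_i$, for each $i$ and each $o\ne a_i$. Let $M$ be the total flow over all arcs.

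The flow has no directed cycle. Indeed, along a simple cycle we would find distinct agents, each holding some of a piece in $A^d$ outside her set $T^d_i$, while the piece held by the next agent lies in that set. Exchanging a small amount of these pieces would contradict sd-efficiency at $R$.

The net outflow at $o$ is $y_o(g)-\sum_{i:\,a_i=o}x_i(g)$. The same expression is zero for $\Delta$. By Step 1, the absolute net outflows sum to at most $4\theta$, so the positive ones sum to at most $2\theta$. An acyclic flow decomposes into paths whose weights sum to the total positive net outflow, and each path has at most $m-1$ arcs. Hence $M\le2(m-1)\theta$, and
\[
|g-\Delta|\le2M+|x(g)-x(\Delta)|\le4m\theta.
\]

\textbf{Step 3: adding up the errors.} We have shown that $G_k\le4m(\eta_d+nG_{k-1})$. With $C=(5mn)^{n+1}$, this gives
\[
e_d=G_n\le\eta_d\sum_{j=1}^{n+1}(4mn)^j\le(C-1)\eta_d.
\]
So $\eta_{d+1}\le C\eta_d$, and $\eta_1=m\varepsilon$. At the profile of $\G'$, we have $\bar p=\sum_dg^d$. Therefore $|\bar p-p^\gamma|\le\sum_de_d\le C^Dm\varepsilon$, which proves both parts.
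\end{proof}

The next three proofs use the following \textbf{test economy} for a holding vector $w$ and $0<t\le|w|$. It has two objects. Object $o$ is held according to $w$. Object $a$ has supply $t$ and is held by other agents. The owners of $o$ prefer $a$, and the owners of $a$ prefer $o$. For any schedule $\gamma$, there is a run whose first step trades $t$ units of each object and whose second step, if needed, returns the rest of $o$ to its owners. So in $p^\gamma$, the amounts of $a$ received by the owners of $o$ form the vector $\gamma_o(t)$.

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:class}}]
(\textbf{If}) Let $\rho$ satisfy composition. By Lemma \ref{lemma:run}(3), $\psi^\rho$ is IR, sd-efficient, and boundedly invariant. Let $\G'$ arise from $\G$ by the $\rho$-split of $o$ at $t$, and take a run in $\G'$. Nobody receives $o''$ before $o'$ is exhausted. So for each $d$, either $Y^d_{o''}=0$ or $Y^d_{o'}=t$. Using \eqref{eq:down} in the first case and \eqref{eq:up} in the second,
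\[
\rho\big(\rho(\w_o,t),Y^d_{o'}\big)+\rho\big(\w_o-\rho(\w_o,t),Y^d_{o''}\big)=\rho\big(\w_o,Y^d_{o'}+Y^d_{o''}\big).
\]
Merging the run therefore gives a run in $\G$. By Lemma \ref{lemma:run}(2), $\psi^\rho$ is divisible. The test economies recover $\rho$ from $\psi^\rho$, so $\rho$ is unique.

(\textbf{Only if}) Let $\psi$ satisfy the axioms, with a division rule $\rho$ as in the definition of divisibility. Starting from an object with column $w$, repeated $\rho$-splits produce an ordered list of pieces with nonzero columns $v^1,\dots,v^K$. Any positive sizes summing to $|w|$ can be obtained, by splitting off one piece at a time. We claim that every list obtained by $\rho$-splits satisfies
\begin{equation}\label{eq:prefix}
v^1+\dots+v^k=\rho\big(w,|v^1+\dots+v^k|\big)\quad\text{for all }k.
\end{equation}

This is trivial for $k=K$. For $k<K$, let $t=|v^1+\dots+v^k|$, fix a test economy for $(w,t)$, and perform the splits on $o$. The result is a refinement along a schedule in which $\gamma_o$ linearly interpolates the partial sums of the list. The run described above meets only cut points. By Proposition \ref{prop:three}(2) and divisibility, $\psi$ gives the owners of $o$ the amounts $v^1+\dots+v^k$ of $a$ in the test economy. The same argument, applied to the single split at $t$, shows that these amounts are $\rho(w,t)$. This proves \eqref{eq:prefix}.

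Let $0<t<t'<|w|$. Splitting $w$ at $t'$ and then the first piece at $t$, we obtain \eqref{eq:down} from \eqref{eq:prefix} with $k=1$. Splitting $w$ at $t$ and then the second piece at $t'-t$, we obtain \eqref{eq:up} from \eqref{eq:prefix} with $k=2$. The cases $t=0$, $t=t'$, and $t'=|w|$ are trivial. So $\rho$ satisfies composition.

Now take any $\G$ and a run for the schedule $\gamma_o=\rho(\w_o,\cdot)$. By repeated $\rho$-splits, cut each $o$ at all levels $Y_o^d$ that lie strictly between $0$ and $q_o$. By \eqref{eq:prefix}, the result is a refinement along $\gamma$. Proposition \ref{prop:three}(2) and divisibility give $\psi(\G)=p^\gamma=\psi^\rho(\G)$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:axioms}}]
The mechanism $\psi^E$ satisfies the first four axioms by Proposition \ref{prop:class}, and generalized EENE by \citet[Proposition 5 and Lemma 4]{YZ2020}.

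Conversely, let $\psi^\rho$ satisfy generalized EENE. The test economy for $(w,t)$ is simple. Write $r=\rho(w,t)$, and let $j$ be a largest holder of $o$. For any other owner $i$ of $o$, the relation $p_j\succsim^{sd}_jp_i$ gives $r_j\ge r_i$, and $p_i\succsim_i^{sd}p_j[w_i]$ gives $r_i\ge\min\{w_i,r_j\}$. Since $r_i\le w_i$, we get $r_i=\min\{w_i,r_j\}$. Thus $\rho=\rho^E$.

For independence, we give five mechanisms other than $\psi^E$. Each satisfies all axioms except the one named.

(\textit{Sd-efficiency}) Let every agent keep her endowment.

(\textit{Generalized EENE}) Take $\psi^P$.

(\textit{Divisibility}) Take the mechanism of Proposition \ref{prop:counter}.

(\textit{IR}) Let $\mathcal C$ be the class of economies in which no object has two owners. On $\mathcal C$, use serial dictatorship for a fixed order of all potential agents, where $i$ takes the best $|\w_i|$ units still available. Elsewhere use $\psi^E$. Serial dictatorship is sd-efficient, upper invariant, and unaffected by splits. Generalized EENE is vacuous on $\mathcal C$. A $\rho^E$-split leaves every owner of $o$ with a positive amount of $o'$, so an economy is in $\mathcal C$ if and only if its split is. Hence the combined mechanism is divisible.

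(\textit{Upper invariance}) Let agents $1,2,3$ own one unit of $a,b,c$ respectively, with $\succ_1:b,c,a$, $\;\succ_2:a,c,b$, and $\succ_3:a,b,c$. Here $\psi^E$ assigns $(b,a,c)$. On this economy and all its refinements with pieces of positive supply, under any names of objects, assign $(b,c,a)$ instead, giving each agent all pieces of her object. Elsewhere use $\psi^E$. The new assignment is IR. It is sd-efficient because agents $1$ and $3$ receive their best feasible assignments. As in the previous case, generalized EENE is vacuous on this class, and an economy belongs to the class if and only if its $\rho^E$-split does.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor:three}}]
Let $w_{-j}$ denote $w$ with entry $j$ set to zero. A division rule is \textit{symmetric} if equal holdings receive equal amounts, \textit{homogeneous} if $\rho(\theta w,\theta t)=\theta\rho(w,t)$, and \textit{consistent} if
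\[
\rho(w,u)_{-j}=\rho\big(w_{-j},\,u-\rho_j(w,u)\big)\quad\text{for all }w,u,j.
\]
\cite{Moulin2000} proves that, for arbitrary nonnegative claims and at least three potential agents, $\rho^E$, $\rho^P$, and $\rho^L$ are exactly the rules with these three properties and composition. A homogeneous rule for holdings in $[0,1]$ extends to all claims by scaling and keeps these properties. So it suffices to show that $\psi^\rho$ satisfies the three axioms of the corollary if and only if $\rho$ is symmetric, homogeneous, and consistent.

Suppose that $\psi^\rho$ satisfies the axioms. The test economies show that $\rho$ is symmetric and homogeneous. For consistency, we may assume that $w_j>0$ and $t=u-\rho_j(w,u)>0$. Take the test economy for $(w,t)$, but let $j$ prefer $o$. There is a run whose first step trades $u$ units of $o$ and $t$ units of $a$, so the other owners of $o$ receive $\rho(w,u)_{-j}$ of $a$. Deleting $j$ gives a test economy for $(w_{-j},t)$, where they receive $\rho(w_{-j},t)$. Independence of non-traders makes the two equal.

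Conversely, under a symmetric rule two equal agents receive the same increments in a run. Under a homogeneous rule, scaling a run gives a run. Finally, let $j$ own only her top-ranked object $o$. Her stake stops growing once $o$ is exhausted, so her row of $P^d$ consists of $\rho_j(\w_o,Y_o^d)$ units of $o$. By consistency, deleting this row leaves a balanced sequence in the economy without $j$. The sequence is still greedy, because no additional object becomes available. So it is a run.
\end{proof}

The proofs for the priority model rest on one more lemma.

\begin{lemma}\label{lemma:residual}
Let $p$ be the end of a run in a priority economy $\G$. Let $z$ be an allocation with equal stakes that weakly dominates $p[x(z)]$. Then $z$ is an upper part of $p$, and $p-z$ is the end of a run in $\G-z$.
\end{lemma}

\begin{proof}
We may assume that some demand is positive, so the columns of $\Lambda$ sum to one. Let $P^0,\dots,P^D$ be the run, write $x=x(z)$ and $y=y(z)$, and let $\Lambda^d$ be the share matrix of $\G-P^{d-1}$.

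As long as an agent $i\in I_o$ has positive residual demand, the top class of $o$ contains $i$ and is contained in $I_o$. Her share of $o$ is then at least $\lambda_{i,o}$. Hence
\begin{equation}\label{eq:guarantee}
X_i^d\ge\min\{\delta_i,(\Lambda Y^d)_i\}\quad\text{for all }i\text{ and }d.
\end{equation}
Since $\Lambda y=x\le\delta$, it follows that $X^d\wedge x\ge\Lambda(Y^d\wedge y)$, which implies \eqref{eq:overlap}. At the end of the run, $x\le X^D$ or $y\le Y^D$. Lemma \ref{lemma:greedy}(2) shows that $z=p[x]$, and that $U^d=P^d[x]$ has column sums $Y^d\wedge y$. Its row sums are $X^d\wedge x$, so comparing totals gives
\begin{equation}\label{eq:equality}
X^d\wedge x=\Lambda(Y^d\wedge y).
\end{equation}

Let $V^d=P^d-U^d$. By \eqref{eq:increments}, this sequence increases from $0$ to $p-z$, and its increments are at most those of $P^d$. The economy $\G-z-V^d$ has demands $\delta-(X^d\vee x)$ and supplies $q-(Y^d\vee y)$. These are nonnegative and at most those of $\G-P^d$. So $(V^d)$ is a greedy sequence of allocations in $\G-z$, and it ends with no demand or no supply left. It remains to show that each increment $v=V^d-V^{d-1}$ has equal stakes.

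Let $h=(Y^d\wedge y)-(Y^{d-1}\wedge y)$. If $h_o>0$, then $Y_o^{d-1}<y_o$. By \eqref{eq:equality}, every $i\in I_o$ then has $X_i^{d-1}<x_i\le\delta_i$, so $\Lambda^d$ and $\Lambda$ agree in column $o$. Thus $U^d-U^{d-1}$ has column sums $h$ and row sums $\Lambda h=\Lambda^dh$. Subtracting it from $P^d-P^{d-1}$ gives $x(v)=\Lambda^dy(v)$.

Suppose that $y_o(v)>0$. Then every member of the top class of $o$ in $\G-P^{d-1}$ receives a positive amount in $v$, and so has positive demand in $\G-z-V^{d-1}$. Demands in the latter economy are no larger than in the former. So $o$ has the same top class in both, and $v$ has equal stakes in $\G-z-V^{d-1}$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:PTM:fair}}]
Let $p$ be the end of a run. By Lemma \ref{lemma:residual} and induction, for every settled $Z$, the allocation $p-Z$ is the end of a run in $\G-Z$. By the same lemma, no allocation with equal stakes in $\G-Z$ blocks it. So $p$ is recursively equal-stake fair.

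Conversely, let $p$ be recursively equal-stake fair, and take any run. We show by induction that each $P^d$ is settled. If $P^{d-1}$ is settled, then $p-P^{d-1}$ is an allocation of $\G-P^{d-1}$. The increment $P^d-P^{d-1}$ has equal stakes in that economy and gives each agent only her favorite available object. So it weakly dominates the corresponding upper part of $p-P^{d-1}$. As it does not block, it equals that upper part, and $P^d$ is settled. Hence $p\ge P^D$. Since $P^D$ leaves no demand or no supply, $p=P^D$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:PTM:axioms}}]
(\textbf{If}) Let $p=P^D$ be the outcome of PTM. If an allocation $z$ weakly dominates $p$, then $x(z)\ge X^D$, so \eqref{eq:overlap} holds. Lemma \ref{lemma:greedy}(2) gives $z=p$. This is sd-efficiency.

All runs end at the same allocation, and any initial part of a run can be completed by PTM. So bounded invariance follows as in Lemma \ref{lemma:run}(3). Split invariance holds because merging a run of the split economy gives a run of the original one. First-choice consistency follows from Lemma \ref{lemma:residual}, since the matrix $z$ in that axiom has equal stakes and is an upper part of $p$.

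For the lower bound, let $B$ be an upper contour set of $\succ_i$. If $B$ is never exhausted, then $X^D=\delta$ and $i$ receives only objects in $B$. Otherwise, let $d$ be the first index at which $B$ is exhausted. Agent $i$ receives $X_i^d$ units of $B$, and \eqref{eq:guarantee} gives the bound.

(\textbf{Only if}) Let $\psi$ satisfy the axioms. We use induction on the length $D$ of a shortest run of $\G$. If $D=0$, the only allocation is zero. Otherwise, take a shortest run and split each object $o$ with $0<Y_o^1<q_o$, so that $o'$ has supply $Y_o^1$. Call the result $\G'$. Let $A$ consist of these objects $o'$ and the unsplit objects with $Y_o^1=q_o>0$.

Let $z$ be $P^1$ with each $o'$ in the place of $o$. Then $z$ exhausts $A$. It gives each agent $b_i=\sum_{o\in A}\lambda_{i,o}q_o\le\delta_i$ units of her favorite object $a_i$ in positive supply, where shares and supplies are those of $\G'$. Let $J=\{i:b_i>0\}$. For $i\in J$ we have $a_i\in A$. Fix for each $i\in J$ a \textit{safe} preference that agrees with her preference in $\G'$ down to $a_i$ and lists the rest of $A$ next.

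We claim that $\psi$ allocates $A$ as $z$ does whenever each $i\in J$ reports her original or her safe preference and the other agents report their original ones. We use induction on the number of agents in $J$ who are not safe. Each of them receives $b_i$ units of $a_i$, by upper invariance and the induction hypothesis. A safe agent receives at least $b_i$ units of $A$, by the lower bound, since the objects above $a_i$ have zero supply. The numbers $b_i$ sum to the supply of $A$, so every agent receives exactly $b_i$ units of $A$. Replacing the allocation of $A$ by $z$ is then feasible and makes nobody worse off. By sd-efficiency it changes nothing. This proves the claim.

First-choice consistency now gives $\psi(\G')=z+\psi(\G'-z)$. Apart from names and objects with zero supply, $\G'-z$ is $\G-P^1$. It thus has a run of length $D-1$, ending at a copy of $P^D-P^1$. By the induction hypothesis and Proposition \ref{prop:PTM:fair}, $\psi$ selects this allocation. Split invariance gives $\psi(\G)=P^D$.
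\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:ETM}}]
Take the run of PTM. At step $d$, consider the houses that are public or whose tenants are already satisfied. Let $\tau^d$ be the amount of these houses assigned at the step, divided by the number of remaining agents. Each remaining agent receives $\tau^d$ plus the amount of her own house assigned at the step. Hence
\[
X_i^d=\min\{1,\ \tau^1+\dots+\tau^d+Y^d_{\w(i)}\},
\]
and every $P^d$ pays an equal dividend. By Lemma \ref{lemma:greedy}(1), an unblocked allocation $p$ satisfies $p\ge P^D$, and therefore $p=P^D$.

It remains to show that $P^D$ is not blocked. Take two allocations paying equal dividends $\tau\le\tau'$, with row and column sums $(x,y)$ and $(x',y')$. For every $i$,
\[
(x_i-x_i')^+\le(y_{\w(i)}-y'_{\w(i)})^+.
\]
Different tenants own different houses, so summing gives $|x|-|x\wedge x'|\le|y|-|y\wedge y'|$. Since $|x|=|y|$, we obtain $|x\wedge x'|\ge|y\wedge y'|$, which is symmetric in the two allocations. Thus every allocation paying an equal dividend satisfies \eqref{eq:overlap}. By Lemma \ref{lemma:greedy}(2), it does not block $P^D$.
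\end{proof}

\end{document}
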